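\documentclass[12pt]{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}
\usepackage{fullpage}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{definition}[thm]{Definition}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\lt}{\lhd}
\newcommand{\cv}{\lessdot}

\begin{document}

\title{Balanced pairs in ordered sets whose cover graph has one cycle or treewidth two}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The 1/3-2/3 Conjecture asks, in every finite ordered set other than a chain, for two elements that appear in each order in at least one third of the linear extensions. Zaguia proved it when the cover graph is a forest. We prove it when each component of the cover graph has at most one cycle. We also prove it for all but finitely many ordinally indecomposable ordered sets whose cover graph has treewidth at most two; this part uses a recent bound on the number of elements incomparable to a given element of a counterexample. It follows that, for some $\varepsilon>0$, the conjecture holds whenever all subgraphs of the cover graph have average degree less than $2+\varepsilon$.
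\end{abstract}

\section{Introduction}

Let $P=(V,\leq)$ be a finite ordered set. We write $\prec$ for a linear extension of $P$ chosen uniformly at random, and call a pair $(x,y)$ \emph{balanced} if $1/3\leq\PP(x\prec y)\leq 2/3$. According to the 1/3-2/3 Conjecture \cite{ki,li}, only chains have no balanced pair.

The conjecture has been verified for width two \cite{li}, height two \cite{tgf}, semiorders \cite{gb1}, $N$-free ordered sets \cite{za1}, 5-thin and 6-thin ordered sets \cite{bw,pm}, Young diagrams \cite{os}, and ordered sets with at most 14 elements \cite{gu}. In general, the lower bound $(5-\sqrt5)/10$ of \cite{bft} was recently improved by a small constant by Aires, Chan, Pak and Panova \cite{acpp}. They also proved the conjecture for sufficiently large width, and Aires \cite{ai} proved the stronger Kahn--Saks Conjecture.

Zaguia \cite{za2} settled the case where the cover graph is a forest. To our knowledge this has remained the largest minor-closed class of cover graphs for which the conjecture is known. Here we allow a cycle in each component, and then, apart from finitely many indecomposable ordered sets, all graphs without a $K_4$ minor.\\

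We write $x\nsim y$ if $x$ and $y$ are incomparable, and $x\cv y$ if $y$ covers $x$. The \emph{cover graph} $Cov(P)$ has the covering pairs as its edges. The sets of elements strictly below and strictly above $u$ are $D(u)$ and $U(u)$, and $P^*$ is the dual of $P$. Minimal elements are \emph{sources} and maximal elements are \emph{sinks}. A \emph{fork} is an element with at least two upper covers and a \emph{join} is an element with at least two lower covers. An upper cover is \emph{private} if it is not a join, and a lower cover is \emph{private} if it is not a fork.

Suppose that $P$ has no balanced pair, and write $x\lt y$ if $\PP(x\prec y)>2/3$. If $x\lt y\lt z$, then $\PP(x\prec z)>1/3$ and so $x\lt z$. Thus $\lt$ is a linear extension of $P$, the \emph{majority order}. Unless a random extension is under discussion, the words first, last, before and after refer to $\lt$.

\begin{definition}
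Let $x\nsim y$. A \emph{separator} of $(x,y)$ is an upper cover of $x$ incomparable to $y$, or a lower cover of $y$ incomparable to $x$. The pair $(x,y)$ is \emph{tight} if $x\lt y$ and no $z$ with $x\lt z\lt y$ is above $x$ or below $y$.
\end{definition}

Our tool is the following theorem.

\begin{thm}\label{tool}
Let $P$ have no balanced pair and let $(x,y)$ be tight.
\begin{enumerate}[(i)]
\item The pair $(x,y)$ has at least two separators.
\item If it has exactly two, and $x'\cv x$ satisfies $D(y)\subseteq D(x')$, then $x'$ has an upper cover other than $x$ that is incomparable to $y$.
\item If it has exactly two, then there are no chains $x=x_0\cv\cdots\cv x_k$ and $y=y_0\cv\cdots\cv y_k$, $k\geq1$, such that $x_1$ is a separator, $x\not<y_k$, and for $1\leq i\leq k$ every upper cover of $x_i$ outside the first chain is above $y_i$ and every lower cover of $y_i$ outside the second chain is below $x_i$.
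\end{enumerate}
\end{thm}

The proof is in Section 2. The majority order and part (i) come from the work of Brightwell \cite{gb1} and of Brightwell and Wright \cite{bw}, which builds on Linial's exchange argument \cite{li}. The same exchange underlies the good pairs of \cite{za2}. Part (ii) applies the XYZ inequality after conditioning on one comparison, as is also done in \cite{ak}. Part (iii) is a version of the reflection principle for lattice paths.

\begin{thm}\label{onecycle}
Let $P$ be an ordered set that is not a chain. If every component of $Cov(P)$ contains at most one cycle, then $P$ has a balanced pair.
\end{thm}

We prove Theorem \ref{onecycle} in Section 3, without using the result for forests. That result is proved in \cite{za2} by finding a \emph{very good pair}: distinct $u,v$ such that, in $P$ or in $P^*$, $D(u)=D(v)$ and both $U(u)\setminus U(v)$ and $U(v)\setminus U(u)$ are chains. One cycle is enough to destroy all such pairs, as is shown by the self-dual ordered set with covering relations
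\begin{equation}\label{nine}
a\cv x\cv x^*\cv a^*,\qquad a\cv y\cv a^*,\qquad b\cv w\cv x^*,\qquad x\cv w^*\cv b^*.
\end{equation}

The graphs without a $K_4$ minor are those of treewidth at most two. They include all cacti, outerplanar graphs and series-parallel graphs.

\begin{thm}\label{k4}
There is an absolute constant $C$ with the following property. Suppose that $P$ has no balanced pair and that each element is incomparable to at least one and at most $m$ others. Then any $Cm$ consecutive elements of the majority order induce a subgraph of $Cov(P)$ with a $K_4$ minor.
\end{thm}

Section 4 contains the proof. By the large width theorem of \cite{acpp} (or by \cite{ai}), together with \cite[Theorem 1.6]{ak}, there is an absolute constant $m_0$ such that an ordered set has a balanced pair as soon as one of its elements is incomparable to more than $m_0$ others. We use this only in the next statement. Call $P$ \emph{indecomposable} if it is not the ordinal sum of two nonempty ordered sets.

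\begin{cor}\label{main}
There is a constant $N$ such that an ordered set $P$ which is not a chain has a balanced pair in each of the following cases.
\begin{enumerate}[(i)]
\item $P$ is indecomposable, $|V|\geq N$, and $Cov(P)$ has no $K_4$ minor. It is enough that $Cov(P)$ does not contain $\lfloor |V|/N\rfloor$ disjoint $K_4$ minors.
\item Every connected subgraph of $Cov(P)$ with at most $N$ vertices has at most one cycle. This holds if the girth exceeds $N$, and also if every subgraph has average degree less than $2+2/N$.
\end{enumerate}
\end{cor}

\begin{proof}
Take $N=Cm_0$. Then (i) is immediate from Theorem \ref{k4}. For (ii), suppose that $P$ has no balanced pair and take an indecomposable ordinal summand $Q$ with at least two elements. It has no balanced pair, and $Cov(Q)$ is a subgraph of $Cov(P)$. This contradicts Theorem \ref{onecycle} if $|Q|\leq N$, and Theorem \ref{k4} otherwise.
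\end{proof}

We have not removed the condition $|V|\geq N$ from (i), and the general conjecture remains open. The argument for Theorem \ref{k4} is local, and no such argument can replace $K_4$ by $K_5$. Indeed, the infinite ordered set on $\mathbb{Z}$ in which $i$ is below $j$ when $j-i\geq2$ has no balanced pair (see \cite{bft}), and its cover graph has treewidth at most three.

\section{Proof of Theorem \ref{tool}}

Let $x\nsim y$ and consider a linear extension in which $x\prec y$ and no separator lies between them. Then no element between them is above $x$ or below $y$, so exchanging $x$ and $y$ gives another linear extension. This exchange is one-to-one. Note also that if $(x,y)$ is tight, then each separator $z$ satisfies $y\lt z$ or $z\lt x$, whence $\PP(x\prec z\prec y)<1/3$.

\begin{proof}[Proof of Theorem \ref{tool}]
$(i)$ The exchange gives $1\leq 2\PP(y\prec x)+\sum_z\PP(x\prec z\prec y)$, the sum being over the separators. Every probability here is less than $1/3$, so the sum has at least two terms.

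$(ii)$ The separators $z_1,z_2$ are upper covers of $x$. Put $\gamma=\PP(y\prec x)<1/3$, so that $\PP(x\prec y\prec z_i)>2/3-\gamma$. Shepp's XYZ inequality \cite{sh} says that the events $y\prec z_1$ and $y\prec z_2$ are nonnegatively correlated in any ordered set. We apply it after adding the relation $x<y$ to $P$. For the event $E$ that $x\prec y\prec z_i$ for both $i$, we get
\[\PP(E)>\frac{(2/3-\gamma)^2}{1-\gamma}>\frac16.\]
Exchanging $x$ and $y$ maps $E$ into the event $x'\prec y\prec x$. If the conclusion fails, $x$ is the only separator of $(x',y)$, and exchanging $x'$ and $y$ maps the latter event into the event $y\prec x'$. Hence $\gamma\geq2\PP(E)>1/3$, a contradiction.

$(iii)$ Suppose that the chains exist. They are disjoint, and no $x_i$ is below any $y_j$. Let $z$ be the separator other than $x_1$. Take a linear extension in which $x\prec y$ and $z$ is not between them. Let $d\geq 0$ be least such that $d=k$ or $y_d\prec x_{d+1}$. Then $x_i\prec y_i$ for $0\leq i\leq d$. Exchange $x_i$ with $y_i$ for all these $i$.

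The $x_i$ move forward and the $y_i$ move back, so we need only check upper covers of the former and lower covers of the latter. Relations within the two chains are preserved, by the choice of $d$. Any other upper cover of $x_i$ stood after $y_i$ and has not moved back. Any other lower cover of $y_i$ stood before $x_i$ and has not moved forward. So the result is a linear extension, and $y\prec x$ in it. There $d$ is least such that $d=k$ or $x_d\prec y_{d+1}$, so the map is one-to-one. Therefore $1\leq2\PP(y\prec x)+\PP(x\prec z\prec y)<1$, which is absurd.
\end{proof}

The following consequence of (i) is a form of the good pair theorem of \cite{za2}.

\begin{lem}\label{fork}
Let $P$ have no balanced pair, let $u\lt v$ and let $D(v)\subseteq D(u)$. Then there is $c\geq u$ such that $(c,v)$ is tight and $c$ has at least two upper covers incomparable to $v$.
\end{lem}

\begin{proof}
Let $c$ be the last element with $u\leq c\lt v$. Then $(c,v)$ is tight, and all its separators are upper covers of $c$.
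\end{proof}

\section{Proof of Theorem \ref{onecycle}}

In this section $P$ is a counterexample to Theorem \ref{onecycle} with as few elements as possible. A random linear extension of $P$ induces a uniform one on each component, and by Lemma \ref{fork} the components cannot all be chains. So $Cov(P)$ is connected, and it has at most $|V|$ edges. A least or greatest element could be deleted, so $P$ has $r\geq2$ sources and $s\geq2$ sinks.

Let the sources be $a=a_1\lt\cdots\lt a_r=b$, and call $a_2,\dots,a_{r-1}$ the \emph{inner sources}. For $k<r$ put $I_k=\{v:a_k\unlhd v\lt a_{k+1}\}$, and put $I_r=\{v:b\unlhd v\}$. A star denotes the corresponding object of $P^*$. Thus $a^*$ is the last sink, $b^*$ is the first, and the others are the \emph{inner sinks}.

\begin{lem}\label{types}
We have $r=s$, and $P$ is of one of the following two types.
\begin{description}
\item[Type 1.] The upper covers of $a$ are two private covers $x\lt y$, and $(x,y)$ is tight. The forks are $a$, $x$ and the inner sources, each with exactly two upper covers. We have $I_1=\{a\}$, and every element before $b$ is a source or is $x$.
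\item[Type 2.] The set $I_1$ is a chain, and its top element $x$ has exactly three upper covers. The other forks are the inner sources, each with exactly two upper covers, and $I_k=\{a_k\}$ for $1<k<r$.
\end{description}
\end{lem}

\begin{proof}
For $X\subseteq V$ let $\varphi(X)$ be the sum, over the forks in $X$, of the number of upper covers minus one. Counting edges gives $\varphi(V)\leq s$.\\

\noindent\textbf{Claim 1:} Let $k<r$. Every maximal element $c$ of $I_k$ is a fork, and if $c$ has exactly two upper covers then its lower covers are forks. Moreover $\varphi(I_k)\geq1$, with equality only if $I_k=\{a_k\}$.\\
\emph{Proof of Claim 1:} The pair $(c,a_{k+1})$ is tight, so the first sentence follows from Theorem \ref{tool}(i),(ii). If $\varphi(I_k)=1$, then $c$ is the greatest element of $I_k$ and has no lower cover in $I_k$, so $I_k=\{c\}$.\\

In particular, all sinks come after $b$.\\

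\noindent\textbf{Claim 2:} If $a$ has exactly two upper covers and both come after $b$, then they are private and $I_r$ contains a fork.\\
\emph{Proof of Claim 2:} Each pair $(a,a_j)$ is tight, so neither cover is above another source. Hence both are private, and Lemma \ref{fork} gives the fork.\\

The two claims show that $\varphi(V)\geq r$. So $s\geq r$, and by duality $\varphi(V)=r=s$.\\

\noindent\textbf{Case 1:} $I_r$ contains a fork.\\
Then $\varphi(I_k)=1$ for all $k$. By Claims 1 and 2, $a$ has two private upper covers $x\lt y$. Lemma \ref{fork} gives a tight pair $(c,y)$ with $c\geq x$, and $c$ is the only fork in $I_r$. Theorem \ref{tool}(ii) forces $c=x$. So $P$ is of Type 1.\\

\noindent\textbf{Case 2:} $I_r$ contains no fork.\\
Then $\varphi(I_k)=2$ for one $k<r$, and $I_j=\{a_j\}$ for the other $j<r$. No join $v$ comes before $b$. Otherwise $P^*$ is in Case 1 and $v=x^*$, so the only upper cover of $v$ is the sink $a^*$, contrary to Claim 1.

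Suppose that $k\geq2$, and let $x\lt y$ be the upper covers of $a$. By Claim 2, $x\in I_k$. As $I_k$ has no joins, $x$ and $a_k$ lie below or at distinct maximal elements of $I_k$. These are its only forks, and by Claim 1 they are $x$ and $a_k$ themselves. So $I_k=\{a_k,x\}$. Now $y\nsim a_j$ for $2\leq j\leq k$ by Theorem \ref{tool}(i) applied to $(a,a_j)$, and for $j>k$ by Theorem \ref{tool}(ii) applied to $(x,a_j)$. Hence $y$ is private. No fork is strictly above $x$, so $(x,y)$ is tight by Lemma \ref{fork}, and $P$ is of Type 1.

Suppose that $k=1$. Then $I_1$ is a rooted tree. Two maximal elements and their greatest common lower bound would be three forks, so $I_1$ is a chain. If its top element $c$ has three upper covers, then $P$ is of Type 2. Otherwise $c$ has two upper covers $z_1\lt z_2$, and its lower cover has a second upper cover $y$. Theorem \ref{tool}(i),(ii), applied to the pairs $(c,a_j)$, shows that none of $y,z_1,z_2$ is above a source other than $a$. In particular $D(y)=D(c)$. There is no fork after $b$, so Lemma \ref{fork} gives $y\lt z_1$. Then $(c,y)$ is tight, so $z_1$ and $z_2$ are incomparable to $y$. Hence both are private, and Lemma \ref{fork} gives a fork after $b$, a contradiction.
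\end{proof}

Lemma \ref{types} applies to $P^*$ as well, and so does the next lemma.

\begin{lem}\label{facts}
\begin{enumerate}[(i)]
\item The element $x$ and the inner sources each have at most one private upper cover. A join that covers a fork is $x^*$ or an inner sink.
\item For $2\leq i<j\leq r$ the pair $(a_i,a_j)$ is tight, and no upper cover of $a_i$ is above $a_j$. In particular, no element covers two inner sources.
\item If a tight pair $(u,v)$ has exactly two separators, one of which is a sink covering $u$, then $v$ has no private upper cover.
\item The set $D(b^*)\cup\{b^*\}$ is a chain with no join, and it contains a fork. Its largest fork $f$ has a private upper cover and is not covered by an inner sink.
\end{enumerate}
If $P$ is of Type 1, then also:
\begin{enumerate}[(i)]\setcounter{enumi}{4}
\item The unique upper cover of $b$ does not cover $x$.
\item If $y$ is a sink, then $a_2$ has no private upper cover.
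\end{enumerate}
\end{lem}

\begin{proof}
$(i)$ No fork is strictly above $x$ or an inner source, so the first statement follows from Lemma \ref{fork}. The only other possible join is $a^*$, when $P^*$ is of Type 1, and then its lower covers are private.

$(ii)$ The two upper covers of $a_i$ come after $b$, and both must be separators.

$(iii)$ This is Theorem \ref{tool}(iii) with $k=1$.

$(iv)$ No fork is above or equal to $b$. Dually, there is no join in $D(b^*)\cup\{b^*\}$, which is therefore a chain. It contains a fork because $Cov(P)$ is connected. The last assertion follows from the dual of (ii).

$(v)$ Otherwise one of $(b,x)$ and $(x,b)$ is tight and has at most one separator.

$(vi)$ Apply (iii) to $(a,a_2)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{onecycle}]
References (i)--(vi) are to Lemma \ref{facts} or its dual.

Suppose that $P$ is of Type 2. By (i) and (ii), $x$ is covered by $x^*$ and by an inner sink $S$. By (iv), $f$ is an inner source, and by (i) it is covered by $x^*$. So the tight pair $(x,f)$ has exactly two separators, one of which is $S$. As $f$ has a private upper cover, this contradicts (iii). Hence $P$ and $P^*$ are both of Type 1.\\

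\noindent\textbf{Case 1:} An inner sink covers $x$, or $x^*$ covers an inner source.\\
By duality we may assume that an inner sink $S$ covers $x$. Then $r\geq3$ and $f\neq x$. By (iii), $y$ has no private upper cover.

Suppose that $f=a$. Then $y=b^*$ by (iv). By (vi), (i) and (ii), the upper covers of $a_2$ are $x^*$ and an inner sink. By (iii), no later source has a private upper cover. A later inner source would then also be covered by $x^*$, contrary to (ii). So $r=3$, and the lower covers of $S$ are $x$ and $a_2$. The upper cover of $b$ is a join other than $S$ and $x^*$, so $b=y^*$. The upper cover $z\neq S$ of $x$ is not below $S$ or $b^*$, so it is below $a^*$, and hence $z\leq x^*$. Now $(a_2,x)$ is tight and its only separator is $a$, a contradiction.

Thus $f$ is an inner source, and $f\cv x^*$ by (i) and (iv). The dual argument now applies and shows that $f^*$ is an inner sink covering $x$, so $f^*=S$. By (v), the upper cover of $b$ is private. By (iii), no inner source is covered by an inner sink, so all are covered by $x^*$. Hence $r=3$ and $f=a_2$. By the dual of (v), there are successive private covers $a_2\cv t_1\cv t_2\leq b^*$.

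The element $y$ is not a sink, and its upper cover is a join other than $S$. If $y\cv a^*$, then the chains $a\cv y\cv a^*$ and $a_2\cv t_1\cv t_2$ contradict Theorem \ref{tool}(iii). So $y\cv x^*$, and dually $x\cv y^*$. We have shown that $P$ consists of the hexagon $H$ given by
\[a\cv x\cv y^*\cv a^*,\qquad a\cv y\cv x^*\cv a^*,\]
a sink $S$ covering $x$ with a chain of $p\geq2$ elements attached below it, and a source $a_2$ covered by $x^*$ with a chain of $q\geq2$ elements attached above it.

The order of the values of a uniformly random order-preserving map into $[0,1]$ is a uniform linear extension \cite{st2}. Integrating out the elements outside $H$, we see that the restriction to $H$ of such a map on $P$ is distributed as such a map $F$ on $H$, weighted by
\[w=\bigl(1-F(x)^{p+1}\bigr)\bigl(1-(1-F(x^*))^{q+1}\bigr)\in[0,1].\]
In $H$ we have $\PP(y\prec x)=1/2$, and $x$ has position $2,3,4$ with probability $1/2,1/3,1/6$. The $i$th smallest of six independent uniform variables has third moment $i(i+1)(i+2)/504$. So $F(x)^3$ has mean $52/504$, and by symmetry so has $(1-F(x^*))^3$. Therefore $\eta=\mathbb{E}(1-w)\leq104/504<1/4$. In $P$ this gives $\PP(y\prec x)\geq(1/2-\eta)/(1-\eta)>1/3$, contrary to $x\lt y$.\\

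\noindent\textbf{Case 2:} No inner sink covers $x$, and $x^*$ covers no inner source.\\
By (i), $x\cv x^*$. Suppose that $r\geq3$. By (i) and (ii), every inner source is covered by an inner sink and has a private upper cover, and the dual statement holds for inner sinks. By (iii), the upper cover of $b$ is a join. It is not an inner sink by (ii), it is not $x^*$ by (v), and it is not $a^*$ by the dual of (vi). This contradiction shows that $r=2$.

Since $(x,y)$ is tight, $y\nsim x^*$, and dually $x\nsim y^*$. So the upper cover of $x$ other than $x^*$ is not below $a^*$. It follows that $P$ consists of $a\cv x\cv x^*\cv a^*$, a chain from $y$ to $y^*$ between $a$ and $a^*$, a chain starting at $b$ attached below $x^*$, and a chain ending at $b^*$ attached above $x$. By (v), the last two chains have at least two elements each.

If $y\neq y^*$, apply Theorem \ref{tool}(iii) to $(x,y)$ with $k=1$ and $x_1=x^*$ to get a contradiction. So $y=y^*$. If the chain starting at $b$ has three or more elements, apply Theorem \ref{tool}(iii) to $(a,b)$ with $k=2$ and the chain $a\cv y\cv a^*$. So this chain has exactly two elements, and dually so has the chain ending at $b^*$. Thus $P$ is the ordered set (\ref{nine}).

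Fix an order of $a,x,b,w$ and append $x^*,a^*$. If $g$ elements follow $x$ and there are $\lambda$ gaps between $a$ and $a^*$, then $w^*,b^*,y$ can be inserted in $\lambda\binom{g+2}{2}+g(g+2)$ ways. The orders $axbw$, $abxw$, $abwx$, $baxw$, $bawx$, $bwax$ give $99,65,38,55,32,26$. Hence $\PP(b\prec a)=113/315$ and $(a,b)$ is balanced. This final contradiction proves the theorem.
\end{proof}

\section{Proof of Theorem \ref{k4}}

We begin with two lemmas. A \emph{thread} is a chain $u_0\cv\cdots\cv u_k$, $k\geq1$, in which each interior element has exactly one upper cover and one lower cover in $P$.

\begin{lem}\label{threads}
If $P$ has no balanced pair, then no two distinct threads have the same ends.
\end{lem}

\begin{proof}
Two such threads have disjoint nonempty interiors. Their lowest interior elements $u\lt v$ satisfy $D(u)=D(v)$. Every fork above $u$ is above $v$, contrary to Lemma \ref{fork}.
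\end{proof}

\begin{lem}\label{concave}
Let $J$ be a down-set and let $u_1<u_2$ and $v_1<v_2$ be distinct elements outside $J$. Suppose that the sets $J_{pq}=J\cup\{u_i:i\leq p\}\cup\{v_j:j\leq q\}$, $0\leq p,q\leq2$, are down-sets, and let $e_{pq}$ be their numbers of linear extensions. Then $e_{20}e_{02}\leq e_{11}^2$.
\end{lem}

\begin{proof}
Stanley \cite{st1} proved that the numbers of linear extensions putting a given element in successive positions form a log-concave sequence. Apply this to $J_{21}$ with a new maximal element placed above exactly the elements of $J_{01}$. This gives $e_{01}e_{21}\leq e_{11}^2$, and similarly $e_{10}e_{12}\leq e_{11}^2$. Fishburn's inequality \cite{fi} implies $e(X)e(Y)\leq e(X\cup Y)e(X\cap Y)$ for down-sets $X,Y$, where $e$ counts linear extensions. So $e_{20}e_{11}\leq e_{21}e_{10}$ and $e_{02}e_{11}\leq e_{12}e_{01}$. Multiply the four inequalities.
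\end{proof}

\begin{proof}[Proof of Theorem \ref{k4}]
Let $W$ be an interval of $Cm$ elements of the majority order, and suppose that the subgraph $G$ of $Cov(P)$ induced by $W$ has no $K_4$ minor. Distances are measured in the majority order.

An element lying between two incomparable elements is incomparable to one of them. So elements at distance at least $2m$ are comparable, covering pairs are at distance less than $4m$, and every maximal chain meets every interval of $4m$ elements. No element lies on all maximal chains. By Menger's theorem, $W$ contains two disjoint saturated chains $A$ and $B$ from its first $4m$ elements to its last $4m$ elements.

The first element of $A$ is below an element of $B$ at distance at most $6m$. So $A$ and $B$ are joined by a path within the first $10m$ elements of $W$, and likewise within the last $10m$. We obtain a cycle $Z$ of $G$ that coincides with $A\cup B$ outside these two margins. As $G$ has no $K_4$ minor, each component of $G-Z$ has at most two neighbours on $Z$. Also, there are no two disjoint paths that meet $Z$ only in their ends and whose ends alternate on $Z$.

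From now on we work near the middle of $W$ and make a bounded number of moves of $O(m)$ positions each. We take $C$ so large that all the elements involved are at distance at least $30m$ from the ends of $W$.\\

\noindent\textbf{Claim 1:} Every edge outside $Z$ belongs to a thread that has one end on $A$, one end on $B$, and no interior element on $Z$.\\
\emph{Proof of Claim 1:} Let $v\notin Z$ lie in the component $Q$ of $G-Z$. Follow saturated chains down and up from $v$ towards elements of $A$ within distance $6m$. They first meet $Z$ in elements $u<v<u'$, which must be the two neighbours of $Q$. The same argument shows that any element of $Q$ within distance $10m$ of $v$ lies between $u$ and $u'$ in $P$. Since $Q$ is connected, all of $Q$ does.

Take the graph induced by $Q\cup\{u,u'\}$ and suppress the vertices of $Q$ of degree two. By Lemma \ref{threads} the result is simple. Add the edge $uu'$ if it is missing; we still have a minor of $G$. A simple graph with at least four vertices and no $K_4$ minor has two nonadjacent vertices of degree at most two. (It is a spanning subgraph of a $K_4$-free chordal graph, see \cite{di}, and the latter has two nonadjacent simplicial vertices.) So no vertex of $Q$ remains, and $Q$ is the interior of a thread.

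Thus every edge outside $Z$ lies on a thread that meets $Z$ exactly in its ends. Suppose that one of these has both ends on $A$. Among those with both ends in the segment of $A$ that it spans, choose one spanning a shortest segment. Since there are no alternating ends, that segment is itself a thread, contrary to Lemma \ref{threads}. The same holds for $B$. This proves Claim 1.\\

Call the threads of Claim 1 \emph{rungs}, and call a rung \emph{long} if it has an interior element. The rungs can be listed so that their ends on $A$ and their ends on $B$ are both nondecreasing. Each rung leads upward from $A$ to $B$ or from $B$ to $A$, and both directions occur within any $O(m)$ positions. A \emph{run} is a maximal sequence of consecutive rungs of the same direction, and a \emph{switch} consists of the last rung of a run and the first rung of the next.

Up to exchanging $A$ and $B$, a switch is a rung from $a\in A$ to $b\in B$ followed by a rung from $b'\in B$ to $a'\in A$, where $b\leq b'$. The part of $A$ between $a$ and $a'$ is a thread $a\cv e_1\cv\cdots\cv e_l\cv a'$ with $l\geq1$. We keep this notation.\\

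\noindent\textbf{Claim 2:} No rung is long.\\
\emph{Proof of Claim 2:} Suppose that the run ending at the switch contains a long rung. Let the last one lead from $u\in A$ to $v\in B$. Let $t$ be its lowest interior element and let $u^+$ be the successor of $u$ in $A$. A rung from $B$ to $u^+$ would start at or above $v$, contradicting $u\cv u^+$. So $D(t)=D(u^+)$, and Lemma \ref{fork} applies to these two elements.

If $u^+\lt t$, we get a fork $c\geq u^+$ that is incomparable to $t$ and has two upper covers incomparable to $t$. All rungs leaving $A$ at or above $u^+$ end above $t$. So $c\in A$ and a long rung starts at $c$. This rung belongs to a later run, so $c\geq a'>t$, a contradiction.

Hence $t\lt u^+$, and we get a fork $c\geq v$ with $c\lt u^+$ that has two upper covers incomparable to $u^+$. All rungs leaving $B$ at or above $v$ start at or above $b'$ and end at or above $a'\geq u^+$. So $c\in B$, $c\geq b'$, and a long rung starts at $c$. It belongs to the run that begins at the switch, since otherwise $c>a'$. Moreover $b'\leq c\lt u^+\leq e_1$, so $b'\lt e_1$.

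The dual argument, applied to the run that begins at the switch, gives $e_l\lt b$. This is impossible, because $b\leq b'\lt e_1\leq e_l$. Claim 2 is proved.\\

So near the middle of $W$ all elements lie on $A\cup B$ and all rungs are edges.\\

\noindent\textbf{Claim 3:} At every switch, $l=2$ and $b=b'$, and $e_1,b,e_2$ are consecutive in the majority order.\\
\emph{Proof of Claim 3:} We have $D(e_1)\subseteq D(b)$. An element $c\geq b$ incomparable to $e_1$ lies on $B$, and any upper cover of $c$ in $A$ is at or above $a'$. So $e_1\lt b$ by Lemma \ref{fork}, and dually $b'\lt e_l$. Hence $l\geq2$, and some $z\in B$ satisfies $e_i\lt z\lt e_{i+1}$ for some $i<l$.

Suppose that $l\geq3$. By duality we may assume that $i\leq l-2$. Let $q\cv q'$ be the elements of $B$ with $q\lt e_{i+1}\lt q'$. The events
\[E=\{e_i\prec z\prec e_{i+1}\},\qquad E'=\{q\prec e_{i+1}\prec q'\}\]
both have probability greater than $1/3$. Condition on the relative order of all elements other than $e_i,e_{i+1},e_{i+2}$. These three are then shuffled uniformly with some $h\geq 0$ elements of $B$, in one of $\binom{h+3}{3}$ ways. If $z$ is the $\alpha$th of the $h$ elements and $\beta=h+1-\alpha$, then $\alpha\beta(\beta+1)/2$ shuffles lie in $E$; if $z$ is not among them, none does. At most $\lfloor(h+2)^2/4\rfloor$ shuffles lie in $E'$.

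For $h=0,1,2$, twice the first count plus the second is at most $1,4,10$, respectively. For $n=h+2\geq5$ it is at most
\[\frac4{27}\Bigl(n-\frac12\Bigr)^3+\frac{n^2}4=\binom{h+3}{3}-\frac{2n^3-3n^2-30n+2}{108}<\binom{h+3}{3}.\]
So $2\PP(E)+\PP(E')\leq1$, a contradiction. Thus $l=2$.

Let $c\geq b'$ be the last element of $B$ before $e_2$. The pair $(c,e_2)$ is tight, and its separators must be $e_1$ and the successor of $c$ in $B$. Suppose that $c\neq b$, and let $c^-\geq b$ be its predecessor in $B$. The only lower cover of $e_1$ is $a<c^-$, any upper cover of $c^-$ other than $c$ is above $e_1$, and $c^-\not<e_2$. So the chains $e_1\cv e_2$ and $c^-\cv c$ contradict the dual of Theorem \ref{tool}(iii). Hence $c=b=b'$. Dually, $b$ is the first element of $B$ after $e_1$. This proves Claim 3.\\

Fix a switch. Write $A=\{\alpha_i\}$ and $B=\{\beta_j\}$ in increasing order, with $a=\alpha_0$ and $b=\beta_1$. Then $\alpha_0\cv\beta_1\cv\alpha_3$, and no rung starts or ends at $\alpha_1$ or $\alpha_2$. By Claim 3 applied to the previous switch, every rung from $B$ to $A$ leads either from some $\beta_j$, $j\leq-2$, to some $\alpha_i$, $i\leq0$, or from some $\beta_j$, $j\geq1$, to some $\alpha_i$, $i\geq3$.\\

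\noindent\textbf{Claim 4:} $\alpha_{-1}\lt\beta_{-1}$, $\ \alpha_0\lt\beta_0\lt\alpha_1$ and $\alpha_2\lt\beta_2$.\\
\emph{Proof of Claim 4:} The last two relations follow from Claim 3. We have $U(\beta_0)\subseteq U(\alpha_0)$, and every element of $B$ below $\alpha_0$ is below $\beta_0$. So $\alpha_0\lt\beta_0$ by the dual of Lemma \ref{fork}.

Suppose that $\beta_{-1}\lt\alpha_{-1}$. The element that immediately follows $\beta_{-1}$ is then some $\alpha_i$ with $i\leq-1$. The pair $(\beta_{-1},\alpha_i)$ is tight, and its separators must be $\beta_0$ and $\alpha_{i-1}$. The only upper cover of $\beta_0$ is $\beta_1>\alpha_{i+1}$, any lower cover of $\alpha_{i+1}$ in $B$ is below $\beta_0$, and $\beta_{-1}\not<\alpha_{i+1}$. The chains $\beta_{-1}\cv\beta_0$ and $\alpha_i\cv\alpha_{i+1}$ contradict Theorem \ref{tool}(iii), and Claim 4 follows.\\

Let $[0,0]$ be the initial segment of the majority order ending with $\beta_0$, and let $T$ be its size. Let $[p,q]$ be obtained from it by moving its top element in $A$ to $\alpha_p$ and its top element in $B$ to $\beta_q$. The initial segments of sizes $T-3$, $T$ and $T+3$ of a random linear extension have the form
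\[[-1-i,\,-2+i],\qquad [k,\,-k],\qquad [2-j,\,1+j],\]
where $-3\leq i\leq2$ and $0\leq j,k\leq2$. The events $i\geq1$, $k\geq1$ and $j\geq1$ are the events $\beta_{-1}\prec\alpha_{-1}$, $\alpha_1\prec\beta_0$ and $\beta_2\prec\alpha_2$. By Claim 4, each has probability less than $1/3$.

Let $f_i$ be the number of linear extensions of $[-1-i,-2+i]$, and let $g_j$ be that of the complement of $[2-j,1+j]$. We put $f_i=0$ if the set is not a down-set. Both $f_0$ and $g_0$ are positive, and we rescale so that $f_0=g_0=1$. Lemma \ref{concave} (if $f_2>0$) and its dual give
\begin{equation}\label{lc}
f_2\leq f_1^2,\qquad g_2\leq g_1^2.
\end{equation}

The elements of $A$ added between two consecutive sizes are incomparable to the elements of $B$ added there, with one possible exception: $(i,k)=(1,0)$ and $\alpha_{-1}<\beta_0$. So the probability of $(i,k,j)$ is proportional to
\[f_i\binom{3}{k+1+i}\binom{3}{2-j-k}g_j.\]
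In the exceptional situation the first binomial coefficient is replaced by $2$ for $(i,k)=(1,0)$, and $f_2=0$.

We have $4\PP(k\geq1)+\PP(i\geq1)+\PP(j\geq1)-2<0$. The left side is a positive multiple of $\sum_{i,j}s_{ij}f_ig_j$, where $s_{ij}\geq0$ for $i\leq-2$ and the other coefficients are
\[
\begin{array}{r|rrr}
 & j=0 & j=1 & j=2\\ \hline
i=-1 & 18 & 6 & -1\\
i=0 & 2 & 0 & -3\\
i=1 & 0 & 4 & 0\\
i=2 & -3 & 0 & 0
\end{array}
\]
(in the exceptional situation $s_{10}=3$). Therefore
\begin{equation}\label{sum}
3f_2+3g_2>2+4f_1g_1+(18-g_2)f_{-1}.
\end{equation}

Next, $\PP(j=0,\,k=0)>1/3>\PP(j\geq1,\,k=0)$, which gives $3g_1+g_2<3$. With (\ref{lc}) this yields $g_2<2/3$. Hence $f_2>0$ by (\ref{sum}), and we are not in the exceptional situation. In the same way, $\PP(i\leq0,\,k=0)>1/3>\PP(i\geq1,\,k=0)$ gives
\begin{equation}\label{left}
3f_1+f_2<3+f_{-1}.
\end{equation}

By (\ref{lc}), $f_1g_1\geq\min(f_2,g_2)$. So (\ref{sum}) implies $3\max(f_2,g_2)>2+17f_{-1}$. Since $g_2<2/3$, we get $f_2>2/3+5f_{-1}$, and then $f_1>4/5$ by (\ref{lc}). Thus $3f_1+f_2>3+5f_{-1}$, which contradicts (\ref{left}). This proves the theorem.
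\end{proof}

\end{document}
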